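# Depth, onset and tail of the thermal anomaly in transient gratings of supercooled liquids: exact results for arbitrary relaxation spectra

Claude

*Autonomous unpublished manuscript*

## Abstract

Transient grating experiments on glass formers show a dip in the apparent thermal diffusivity and an additional slow decay. Both have been reproduced numerically for particular relaxation functions. Here they are characterized analytically for arbitrary relaxation spectra. The apparent diffusivity, read from the steepest logarithmic slope of the signal, cannot fall below $(1-f)$ times the liquid value, where $f$ is the relative amplitude of the structural rise. This floor is optimal. When heat capacity and expansivity share one spectrum, the floor is reached only by a Debye process, and every spectrum with a finite second moment produces a dip, whose onset we bound on both sides. For power-law spectra the onset changes sign at a sharp critical exponent. We also obtain the exact upper envelope of the signal, which decays as $1/t$.

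## I. Introduction

Transient grating (TG) experiments follow the density of a supercooled liquid from nanoseconds to milliseconds. Torre, Taschin and Sampoli [1] used heterodyne detection to resolve the acoustic, structural and thermal processes of o-terphenyl (OTP). They found that the Yang–Nelson response function [2] fails at long times. On cooling, the fitted thermal diffusivity drops and then rises again, and a second slow decay appears. The drop begins while the structural time is still about eight times shorter than the thermal one. Related anomalies had been seen by forced Rayleigh scattering [3,4].

Di Leonardo et al. [5], building on Allain and Lallemand [3], explained these features by the coupling of heat diffusion to relaxing internal variables. They reproduced glycerol data by solving the equations numerically for one stretched-exponential spectrum. Pick et al. [6] derived Laplace-domain responses that include molecular orientation. Gandolfi et al. [7] allowed separate spectra for the heat capacity and the expansivity, treating the Debye case in closed form and the Havriliak–Negami case numerically.

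These works establish the mechanism, and we use their model. To our knowledge, they leave open whether a dip must occur, how deep it can be, and how large the slow tail can become. We answer these questions by bounds and asymptotic laws that hold for whole classes of spectra. The tools are classical: Stieltjes functions [8], comparison with exponentials as in reliability theory [9], and the counting of contact points in moment problems [10]. The idea of optimizing a time-domain response over spectral measures also appears in the theory of composites [11].

Sec. II defines the apparent diffusivity and Sec. III states the model. Sec. IV prepares three analytical tools. The results are proved in Sec. V and compared with the OTP observations in Sec. VI.

## II. Thermal decay in a transient grating experiment

Once the sound wave has died out, the signal $S(t)$ at wave vector $q$ is usually fitted by [1,2]

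$$S(t)\simeq (A+B)e^{-\Gamma_Ht}-B\,e^{-(t/\tau_S)^\beta}.\tag{1}$$

The ratio $f=B/(A+B)$ is reported as the Debye–Waller factor, and $\Gamma_H/q^2$ as the diffusivity. Eq. (1) presumes separated time scales, so we need a definition that does not depend on it.

Let $\chi_0$ be the diffusivity of the relaxed liquid. **All times below are in units of** $\tau_H=1/(\chi_0q^2)$. Define

$$r(t)=-\frac{\dot S(t)}{S(t)},\qquad R=\frac{\chi_{\rm app}}{\chi_0}=\sup_{t>0}r(t).\tag{2}$$

Thus $\chi_{\rm app}$ corresponds to the steepest part of a semilogarithmic plot.

This quantity controls all single-exponential fits. Let $A_1e^{-\Gamma t}$, with $A_1>0$, be a weighted least-squares fit on any time window. Its residual is orthogonal to $e^{-\Gamma t}$ and to $te^{-\Gamma t}$. If $\Gamma-r(t)$ had one strict sign throughout the window, $Se^{\Gamma t}-A_1$ would be strictly monotone. The residual would then change sign at most once, which contradicts the two orthogonality relations.

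Hence the fitted rate lies between the extremes of $r$ on the window. In particular, **if $R<1$, every such fit on every window gives a diffusivity below $\chi_0$.**

## III. Theoretical background

In the post-acoustic regime the longitudinal stress is uniform. In dimensional variables, the strain produced by a unit heat pulse has Laplace transform $\alpha(s)/[sC(s)+kq^2]$. Here $k$ is the thermal conductivity, and $\alpha$ and $C$ are the longitudinal expansivity and heat capacity per unit volume [3,5,12]. Write

$$\alpha(s)=\alpha_0[1-a\,u_\alpha(s)],\qquad C(s)=C_0[1-c\,u_C(s)],\qquad u(s)=\int\frac{s\tau}{1+s\tau}\,d\nu(\tau).\tag{3}$$

The spectra $\nu_\alpha$ and $\nu_C$ are arbitrary probability measures on $(0,\infty)$, and their moments are denoted $\langle\tau^n\rangle$. The relative jumps are $a=\Delta\alpha/\alpha_0$ and $c=\Delta C/C_0$, and $\chi_0=k/C_0$. Debye, Kohlrausch, Cole–Davidson and Havriliak–Negami relaxations are all included.

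In reduced units the normalized signal is

$$\tilde S(s)=[1-a\,u_\alpha(s)]\,\tilde\Theta(s),\qquad \tilde\Theta(s)=\frac1{1+s-c\,s\,u_C(s)},\tag{4}$$

where $\Theta$ is the temperature grating. The limits of large and small $s$ give

$$S(0)=\frac{1-a}{1-c}\equiv1-f,\qquad \int_0^\infty S\,dt=1,\qquad\int_0^\infty tS\,dt=1+a\langle\tau\rangle_\alpha .\tag{5}$$

When the time scales are separated, $S$ rises from $1-f$ to $1$ before it decays. This $f$ is therefore the amplitude ratio of Eq. (1). We assume that the signal does rise, that is,

$$0<c<a<1.$$

We speak of *independent spectra* when $\nu_\alpha$ and $\nu_C$ are unrelated, as in Ref. [7]. We speak of a *common spectrum* when they coincide, as in Ref. [5].

The hydrodynamic equations of Ref. [1] also have a common spectrum. Dropping inertia and the instantaneous viscosity from them gives

$$\frac{\alpha(s)}{\alpha_0}=\frac1{1+\gamma s\tilde\phi_L(s)/v_0^2},\qquad \frac{C(s)}{C_0}=\frac{1+(\gamma-1)\alpha(s)/\alpha_0}{\gamma}.\tag{6}$$

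Here $\gamma=C_p/C_v$, and $v_0$ and $v_\infty$ are the limiting sound velocities. The viscosity kernel $\phi_L$ is a positive mixture of exponentials with $\phi_L(0)=v_\infty^2-v_0^2$. By the theorem quoted in Sec. IV A, Eq. (6) has the form (3), with $c=a(\gamma-1)/\gamma$ and $1-f=v_0^2/v_\infty^2$.

By *cooling* we mean multiplying all relaxation times by a growing factor $\sigma$ at fixed $a$ and $c$, so that $u(s)=u_1(\sigma s)$. This is time–temperature superposition. It is needed only in statements that involve $\sigma$.

## IV. Analytical procedures

### A. The spectrum of decay times

We use the following theorem (Ref. [8], Theorem 7.3). Suppose that $g(s)=g_0+g_1s+\int s(1+s\tau)^{-1}d\mu(\tau)$, with $g_0>0$, $g_1\ge0$ and $\mu$ a positive measure. Then $1/g$ is a nonnegative constant plus $\int(1+sx)^{-1}d\pi(x)$, where $\pi$ is a finite positive measure on $(0,\infty)$.

Since $1/\tilde\Theta=1+(1-c)s+c\int s(1+s\tau)^{-1}d\nu_C$, it follows that

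$$\tilde\Theta(s)=\int\frac{d\pi(x)}{1+sx},\qquad\Theta(t)=\int\frac{e^{-t/x}}x\,d\pi(x),\tag{7}$$

with $\pi$ a probability measure. Expanding Eq. (4) at large and small $s$ gives

$$\int\frac{d\pi}x=\frac1{1-c},\qquad\int x\,d\pi=1,\tag{8}$$

$$\int x^2d\pi=1+c\langle\tau\rangle_C,\qquad\int x^3d\pi=1+2c\langle\tau\rangle_C+c\langle\tau^2\rangle_C .\tag{9}$$

For independent spectra,

$$S=(1-a)\Theta+a\,\Theta*\psi,\qquad\psi(t)=\int\frac{e^{-t/\tau}}{\tau}\,d\nu_\alpha(\tau).\tag{10}$$

Thus $S$ is positive, continuous for $t\ge0$ and smooth for $t>0$.

For a common spectrum, Eq. (4) gives $c\,u\tilde\Theta=\tilde\Theta-(1-\tilde\Theta)/s$. Therefore

$$S(t)=\frac ac\int\Big(1-\frac\xi x\Big)e^{-t/x}d\pi(x),\qquad\xi=1-\frac ca\in(0,1-c).\tag{11}$$

Modes faster than $\xi$ have negative weight and slower modes have positive weight. This pattern was seen numerically in Ref. [5].

For a Debye spectrum of time $\tau$,

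$$\tilde\Theta=\frac{1+\tau s}{(1+x_+s)(1+x_-s)},\qquad x_++x_-=1+\tau,\quad x_+x_-=(1-c)\tau,\tag{12}$$

and the signal is

$$S_\tau(t)=\frac{[1-(1-a)\tau/x_+]\,e^{-t/x_+}-[1-(1-a)\tau/x_-]\,e^{-t/x_-}}{x_+-x_-}.\tag{13}$$

Conversely, any two-atom $\pi$ has a transform of the form (12) for some $\tau>0$. The two conditions (8) are then exactly the relations for $x_\pm$. So every two-atom $\pi$ satisfying Eq. (8) comes from a Debye spectrum.

### B. An upper bound on the slope

For a common spectrum and any $\Gamma$,

$$(\Gamma-r)S=\dot S+\Gamma S=\frac ac\int\Big(\Gamma-\frac1x\Big)\Big(1-\frac\xi x\Big)e^{-t/x}d\pi .\tag{14}$$

With $(\cdot)_+$ denoting the positive part, we claim that

$$R\le R_+\equiv\frac{\int x^{-1}(1-\xi/x)_+\,d\pi}{\int(1-\xi/x)_+\,d\pi}.\tag{15}$$

To prove it, put $\Gamma=R_+$ in Eq. (14), and note that $R_+<1/\xi$. For $x\le\xi$ the integrand is nonnegative. For $x>\xi$ use $(\Gamma-1/x)e^{-t/x}\ge(\Gamma-1/x)e^{-\Gamma t}$. The resulting integral vanishes by the definition of $R_+$. Hence $r\le R_+$.

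The integrands in Eq. (15) are bounded and continuous. So $R_+$ is continuous under weak convergence of $\pi$ whenever the limiting denominator is positive.

### C. A contour formula

On $|\arg s|\le3\pi/4$, both $|1+sx|^{-1}$ and $|sx/(1+sx)|$ are at most $\sqrt2$. Hence $u$, $\tilde\Theta$ and $s\tilde\Theta$ are bounded there, uniformly in the spectra. The inversion contour can therefore be moved to the two rays $\arg s=\pm3\pi/4$, denoted $\mathcal C$. Computing $(1+s)\tilde S-1$ from Eq. (4) gives, for $t>0$,

$$(1-r)S=\frac1{2\pi i}\int_{\mathcal C}\big[c\,s\,u_C-a(1+s)u_\alpha\big]\,\tilde\Theta\,e^{st}ds.\tag{16}$$

As $\sigma\to0$ we have $u\to0$ and $\tilde\Theta\to1/(1+s)$. Then $S\to e^{-t}$, uniformly on compact subsets of $t>0$.

## V. Results

### A. Shape of the signal

**Result 1.** *For a common spectrum, $r(t)$ is either constant, or first increases and then decreases. One of the two stages may be absent. Moreover*

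$$R\le\frac1{1-c},$$

*and $R\to1/(1-c)$ as $\sigma\to\infty$.*

The semilogarithmic plot thus has at most one inflection, which separates the rise from the tail. Its slope never exceeds the thermal decay rate of the glass.

*Proof.* Fix $\Gamma$, write $\lambda=1/x$, and put $J=\frac d{dt}(e^{\Gamma t}S)=e^{\Gamma t}S(\Gamma-r)$. By Eq. (11),

$$e^{(1/\xi-\Gamma)t}\dot J=\frac ac\int(\Gamma-\lambda)^2(1-\xi\lambda)\,e^{(1/\xi-\lambda)t}d\pi .$$

The right side is nondecreasing in $t$, because its derivative contains the factor $(1-\xi\lambda)^2/\xi$. So $\dot J$ changes sign at most once, from negative to positive. Hence $\{r>\Gamma\}=\{J<0\}$ is an interval for every $\Gamma$. Since $r$ is analytic, the first statement follows.

Next put $g=1-c$ and use the identity

$$(1-g\lambda)(1-\xi\lambda)=\frac\xi g(1-g\lambda)^2+\Big(1-\frac\xi g\Big)(1-g\lambda).$$

Both coefficients are positive. By Eq. (8), $\int(1-g\lambda)d\pi=0$, so

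$$\int(1-g\lambda)e^{-\lambda t}d\pi=\int(1-g\lambda)\big(e^{-\lambda t}-e^{-t/g}\big)d\pi\ge0 .$$

Eq. (14) with $\Gamma=1/g$ now gives $r\le1/g$.

As $\sigma\to\infty$, $\tilde\Theta\to1/(1+gs)$, so $\pi$ converges weakly to $\delta_g$. Eq. (11) and its time derivative then give $r(t)\to1/g$ for each $t>0$. ∎

### B. Depth of the dip

**Result 2.** *For arbitrary independent spectra,*

$$\boxed{\ \frac{\chi_{\rm app}}{\chi_0}\ \ge\ \max\Big\{1-f,\ \frac1{1+a\langle\tau\rangle_\alpha}\Big\}.\ }\tag{17}$$

*For every $a$, $c$ and $\langle\tau\rangle_\alpha$, the right side is the exact infimum, even among common spectra. A common spectrum gives $R=1-f$ if and only if it is the Debye spectrum with*

$$\tau=\tau_d\equiv\frac\xi{1-a}=\frac f{a(1-f)}.$$

*Proof of the bound.* We may assume $R<\infty$, and $R>0$ because $S$ is integrable. The function $h=e^{Rt}S$ is nondecreasing. So $S\ge(1-f)e^{-Rt}$, and integration with Eq. (5) gives $R\ge1-f$.

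Since $\int_0^\infty(t-1/R)e^{-Rt}dt=0$, we also have

$$\int_0^\infty(t-1/R)S\,dt=\int_0^\infty(t-1/R)\,e^{-Rt}\,[h(t)-h(1/R)]\,dt\ge0 .$$

By Eq. (5), this is the second bound.

*Equality.* The equality $R=1-f$ holds exactly when $S=(1-f)e^{-(1-f)t}$. Solving Eq. (4) for a common $u$ then gives $u=s\tau_d/(1+s\tau_d)$. In this case $x_-=\xi$, so the fast mode drops out of Eq. (11), and $x_+=1+a\tau_d=1/(1-f)$. The two entries in Eq. (17) therefore cross at $\langle\tau\rangle=\tau_d$.

*Optimality for $\langle\tau\rangle<\tau_d$.* Choose $p\in(0,1)$ with $p\xi/(1-pa)=\langle\tau\rangle$. Put weight $p$ at $\tau'=\xi/(1-pa)$ and weight $1-p$ at a time tending to zero. Adjust $\tau'$ by a vanishing amount to keep the mean fixed.

The limit is the Debye model with jumps $pa$ and $pc$. It has the same $\xi$, and $\tau'$ is its own $\tau_d$. Thus $\pi$ converges to a measure with atoms at $\xi$ and at $1+pa\tau'=1+a\langle\tau\rangle$. By Eq. (15), $R\le R_+\to1/(1+a\langle\tau\rangle)$.

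*Optimality for $\langle\tau\rangle>\tau_d$.* Put weight $1-p$ at $\tau_d$ and weight $p$ at the long time that gives the prescribed mean. As $p\to0$, $\pi$ converges to the Debye measure for $\tau_d$. Hence $R\le R_+\to1-f$. ∎

Results 1 and 2 give the optimal range for a common spectrum:

$$(1-f)\,\chi_0\le\chi_{\rm app}\le\frac{C_0}{C_0-\Delta C}\,\chi_0 .$$

### C. Onset of the dip

We now show that the dip must occur.

**Result 3.** *For a common spectrum with $\langle\tau^2\rangle<\infty$, put*

$$y=1+c\langle\tau\rangle,\qquad\epsilon=\frac{c\langle\tau^2\rangle-c^2\langle\tau\rangle^2}{y-\xi}.$$

*Then*

$$\boxed{\ y-\frac\epsilon{16}\Big(\frac{y+\epsilon}\xi\Big)^3\ \le\ \frac{\chi_0}{\chi_{\rm app}}\ \le\ y+\epsilon .\ }\tag{18}$$

*In particular, $1/R=1+c\langle\tau\rangle+O(\sigma^2)$ as $\sigma\to0$, so $R<1$ for all small $\sigma$.*

*For independent spectra with finite means, $r(t)=1-c\langle\tau\rangle_C+o(\sigma)$ uniformly on every fixed window $0<t_1\le t\le t_2$.*

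*Proof.* By Eq. (8), $x\,d\pi$ is a probability measure. Denote its averages by $\mathbb E$. By Eq. (9), its mean is $y$ and its variance is $V=c\langle\tau^2\rangle-c^2\langle\tau\rangle^2=\epsilon(y-\xi)$.

For the upper bound, put $\Gamma=R$ in Eq. (14), multiply by $t^2$ and integrate over time. This gives $\mathbb E[(Rx-1)(x-\xi)]\ge0$, that is,

$$R\,[\,y(y-\xi)+V\,]\ge y-\xi .$$

Hence $1/R\le y+\epsilon$.

For the lower bound, put $j(x)=(x-\xi)_+/x^3$. Eq. (15) becomes

$$\frac1R\ge\frac{\mathbb E[xj]}{\mathbb E[j]}=y+\frac{\mathbb E\big[(x-y)(j(x)-j(y))\big]}{\mathbb E[j]}.\tag{19}$$

The function $j$ is continuous. Its derivative vanishes for $x<\xi$ and equals $(3\xi-2x)/x^4$ for $x>\xi$. The minimum of the derivative is $-1/(16\xi^3)$, attained at $x=2\xi$. The last numerator in Eq. (19) is therefore at least $-V/(16\xi^3)$.

To bound the denominator, consider the measure $(x-\xi)_+\,x\,d\pi$. Its mass is $Z=\mathbb E[(x-\xi)_+]\ge y-\xi$. Its normalized mean is

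$$\xi+\frac{\mathbb E[(x-\xi)_+^2]}Z\le\xi+\frac{(y-\xi)^2+V}{y-\xi}=y+\epsilon .$$

Jensen's inequality for $x^{-3}$ gives $\mathbb E[j]\ge(y-\xi)/(y+\epsilon)^3$. Inserting both estimates in Eq. (19) proves Eq. (18).

For independent spectra, divide Eq. (16) by $\sigma$ and use $|u(s)|\le\sqrt2\,|s|\langle\tau\rangle$. By dominated convergence, the leading term is the inverse transform of

$$c\langle\tau\rangle_C\,\frac{s^2}{1+s}-a\langle\tau\rangle_\alpha\,s .$$

For $t>0$ this equals $c\langle\tau\rangle_C\,e^{-t}$. Dividing by $S\to e^{-t}$ completes the proof. ∎

Every Kohlrausch or Cole–Davidson liquid with a common spectrum thus follows the same sequence on cooling. The ratio $R$ starts at 1, falls below 1, and ends at $1/(1-c)$.

Some condition on the slow end of the spectrum is necessary. Cole–Cole and Havriliak–Negami spectra with exponent $b<1$ have infinite mean, and for them there is a sharp threshold. Define

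$$M_b(t)=1-\sum_{n\ge1}\frac{b\,t^n}{(n-b)\,n!},\qquad K(b)=\frac1b\max_{t>0}\,te^{-t}M_b(t).\tag{20}$$

**Result 4.** *Let a common spectrum satisfy $u_1(z)\sim z^b$ as $z\to0$ in $|\arg z|\le3\pi/4$, with $0<b<1$. Then, as $\sigma\to0$,*

$$\frac{R-1}{\sigma^b}\to\max_{t>0}\varrho(t),\qquad\varrho(t)=\frac{c\,t\,M_b(t)-(a-c)\,b\,e^t}{\Gamma(1-b)\,t^{1+b}},\tag{21}$$

*where $\Gamma(\cdot)$ is Euler's function. The equation*

$$K(b_c)=\frac{a-c}c$$

*has a unique solution $b_c\in(0,1)$. For $b>b_c$ the apparent diffusivity initially falls below $\chi_0$ on cooling. For $b<b_c$ it initially rises above $\chi_0$.*

*Proof.* Since $u_1$ is bounded in the sector, $|u(s)|\le{\rm const}\cdot|\sigma s|^b$ on $\mathcal C$. Dominated convergence in Eq. (16) gives

$$\frac{(r-1)S}{\sigma^b}\to\frac1{2\pi i}\int_{\mathcal C}\Big[(a-c)s^b+\frac{c\,s^b}{1+s}\Big]e^{st}ds,$$

uniformly on compact subsets of $t>0$.

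The inverse transform of $s^b$ is $-b\,t^{-1-b}/\Gamma(1-b)$. That of $s^b/(1+s)$ is $t^{-b}\,{}_1F_1(1;1-b;-t)/\Gamma(1-b)$. By Kummer's transformation, ${}_1F_1(1;1-b;-t)=e^{-t}M_b(t)$. Hence $(r-1)/\sigma^b\to\varrho$ locally uniformly.

Local convergence does not by itself control the supremum, so we use Result 1. The function $\varrho$ tends to $-\infty$ as $t\to0$ and as $t\to\infty$. Let $t_0$ maximize it, and choose $t_1<t_0<t_2$ with $\varrho(t_1),\varrho(t_2)<\varrho(t_0)$. For small $\sigma$, $r(t_0)$ exceeds both $r(t_1)$ and $r(t_2)$. Since $r$ is unimodal, its supremum is then attained in $[t_1,t_2]$. This proves Eq. (21).

The sign of $\max\varrho$ is that of $K(b)-(a-c)/c$. The function $K$ is continuous. It is strictly decreasing, because $M_b(t)$ and $1/b$ both decrease with $b$ and the maximum in Eq. (20) is positive.

As $b\to0$, $M_b\to1$ locally uniformly, so $K\to\infty$. The bound $M_b\le1-bt/(1-b)$ gives $K\le(1-b)/(4b^2)$, so $K\to0$ as $b\to1$. Thus $b_c$ exists and is unique. ∎

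### D. The slow tail

Beyond the inflection, the local slope can be arbitrarily small. The amplitude of this part of the signal, however, is limited.

**Result 5.** *At every time $t>0$, the supremum of the signal over all common spectra equals its supremum over the Debye signals (13):*

$$\sup_\nu S(t)=\sup_{\tau>0}S_\tau(t).\tag{22}$$

*For arbitrary independent spectra and all $t>0$,*

$$S(t)\le\frac a{e\,t}+\frac3{t^2},\tag{23}$$

*and the constant $a/e$ is optimal.*

*Proof of Eq. (22).* Put $F(x)=(1-\xi/x)e^{-t/x}$. Relax Eq. (8) to the inequalities $\int x\,d\pi\le1$ and $\int d\pi/x\le1/(1-c)$. The probability measures satisfying them form a weakly compact convex set. Since $F$ is bounded and continuous, $\int F\,d\pi$ has a maximizer.

A point mass in $(1-c,1)$ satisfies both constraints strictly, so Lagrange multipliers exist. There are $p_1,p_2\ge0$ and a real $p_0$ such that

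$$p_0+p_1x+p_2/x\ge F(x)\qquad(x>0),\tag{24}$$

with equality on the support of the maximizer. A multiplier vanishes if its constraint is slack.

Multiply the difference of the two sides of Eq. (24) by $x$. Its third derivative is minus

$$\big[(x-\xi)e^{-t/x}\big]'''=\frac{t\,e^{-t/x}}{x^6}\big[-(3t+6\xi)x^2+(t^2+6\xi t)x-\xi t^2\big],$$

which has at most two zeros. By Rolle's theorem, the difference has at most five zeros counted with multiplicity. Each contact point is at least a double zero. So the maximizer has at most two atoms.

If $p_1=0$, letting $x\to\infty$ gives $p_0\ge1$. Since $F<1$, there would be no contact point. Hence $p_1>0$ and $\int x\,d\pi=1$. If there is one atom, it lies at $x=1$ and gives $e^{-t}$. This is the limit of $S_\tau$ as $\tau\to0$.

Suppose there are two atoms and $p_2=0$. The function $h=F-p_0-p_1x$ is nonpositive, vanishes at both atoms, and has $h'(0^+)=-p_1<0$. So $h'$ vanishes at both atoms, once between them, and once before the first. Then $F''$ has at least three zeros. This is impossible, since

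$$F''=\frac{e^{-t/x}}{x^5}\big[-2(t+\xi)x^2+(t^2+4\xi t)x-\xi t^2\big].$$

A two-atom maximizer therefore satisfies both equalities (8). By Sec. IV A, it comes from a Debye spectrum.

*Proof of Eq. (23).* Put $w(z)=e^{-t/z}$, so that $w(z)/z^n\le(n/et)^n$. Eqs. (7) and (8) give $\Theta(t)\le4/(e^2t^2)$. Also,

$$(\Theta*\psi)(t)=\iint\frac{w(\tau)-w(x)}{\tau-x}\,d\pi(x)\,d\nu_\alpha(\tau).$$

For $\tau\ge2x$ the integrand is at most

$$\frac{w(\tau)}\tau+\frac{2x\,w(\tau)}{\tau^2}\le\frac1{et}+\frac{8x}{e^2t^2}.$$

For $\tau<2x$ it equals $w'(z)=t\,w(z)/z^2$ at some $z<2x$, and so is at most $54x/(e^3t^2)$. In both cases it is below $1/(et)+3x/t^2$. Averaging with $\int x\,d\pi=1$ and using Eq. (10) proves Eq. (23).

Finally, take $\tau=t\to\infty$ in Eq. (13). Then $x_+/\tau\to1$ and $x_-\to1-c$, so $tS_\tau(t)\to a/e$. ∎

## VI. Discussion and conclusions

The results account for several observations of Ref. [1]. The numbers below are direct evaluations of the formulas. No new measurements or simulations are reported.

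*Origin of the anomaly.* By Eq. (6), the hydrodynamic equations used for OTP already have a common spectrum, with $\xi=1/\gamma$. Results 1 and 3 show that they produce a dip followed by a recovery whenever this spectrum has a finite second moment. These features are lost in the approximation that leads to Eq. (1).

*Early onset.* The structural rise is governed by $\alpha(s)/C(s)$. For a common spectrum its mean time is $\langle\tau_S\rangle=(1-c)\langle\tau\rangle$. In dimensional units, Result 3 becomes

$$\frac1{\chi_{\rm app}q^2}=\frac1{\chi_0q^2}+\frac{\Delta C}{C_0-\Delta C}\,\langle\tau_S\rangle+\dots\tag{25}$$

The shift is of first order in the ratio of the two times. An onset at $\tau_S=15\ \mu$s with a thermal time of $115\ \mu$s is therefore not surprising. The relative shift is proportional to $q^2$, so the dip begins at higher temperature for larger $q$, as observed.

As an illustration, take $a=2/3$ and $c=1/3$. A Kohlrausch spectrum with $\beta=1/2$ has $\langle\tau^2\rangle=3\langle\tau\rangle^2$. At $\langle\tau\rangle=0.1\,\tau_H$, Eq. (18) gives

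$$1.023\le\chi_0/\chi_{\rm app}\le1.050 .$$

*Depth.* Eq. (17) connects the depth of the dip with the structural amplitude, two quantities that Ref. [1] treats separately. Within Eq. (6) the floor is $v_0^2/v_\infty^2$. The table of Ref. [1] gives a sound velocity of 2.26 km/s at 270 K and $q=0.338\ \mu{\rm m}^{-1}$, which we take as $v_\infty$. Linear extrapolation of its values between 344 and 374 K gives $v_0\approx1.64$ km/s. The estimated floor is thus about $0.53\,\chi_0$.

A fitted diffusivity below the floor cannot represent the steepest part of the decay. It must reflect the rise or the tail. By Eq. (23), the tail falls below a small noise level $\eta$ by a time close to $a\tau_H/(e\eta)$, whatever the spectra.

*Scope.* The results concern the linear, post-acoustic density response with a frequency-independent conductivity. The bounds (17) and (23), and the onset law on a fixed window, hold for independent spectra. The other statements assume a common spectrum. The quantity $\chi_{\rm app}$ is the steepest logarithmic slope and bounds all single-exponential fits. It need not equal the parameter $\Gamma_H/q^2$ of a fit to Eq. (1) in the range where that formula fails. A direct test would therefore compare the slopes of the recorded traces with Eqs. (17) and (18), which requires no choice of relaxation function.
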